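\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{Def}{Definition}[section]
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand\thethm{\Alph{thm}}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\opp}{^{\rm op}}
\newcommand{\gp}{\mbox{\rm -gp}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lp}[1]{{}^{\bot #1}}
\newcommand{\Z}{\mathcal{Z}}

\title[Ortho-symmetric modules by dimension shifting]{Ortho-symmetry, Gorenstein projective modules and tilting by dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Short proofs are given of the two main theorems of Chen and Koenig on
ortho-symmetric modules, in full generality. The theorem on Gorenstein
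endomorphism rings is read off from injective resolutions, and the theorem on
derived equivalences from long exact sequences attached to approximations.
No Auslander-Reiten theory is used.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}\label{section1}

A generator-cogenerator over a finite-dimensional algebra can be studied
through its perpendicular categories or through its endomorphism ring. For
cluster tilting modules, passing between these two points of view is a basic
technique of higher Auslander-Reiten theory. Chen and Koenig \cite{CK} showed
that much of it survives under a weaker condition, ortho-symmetry. Their main
theorems answer two questions:
\begin{enumerate}
\item When does a tilting module connect the endomorphism rings of two
ortho-symmetric modules?
\item What does a bound on the Gorenstein dimension of the endomorphism ring
say about the perpendicular categories?
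\end{enumerate}
This article derives both answers directly from the definitions.

Fix a finite-dimensional algebra $A$ and an $A$-module $M$. Write $\add(M)$ for
the category of summands of the modules $M^s$, $s\geq 1$, and $\#(M)$ for the
number of isomorphism classes of indecomposables in it. One calls $M$ a
\emph{generator-cogenerator} when $\add(M)$ contains all projective and all
injective modules. For $r\geq 0$ put
\begin{align*}
\lp{r}M&:=\{X\mid \Ext^i_A(X,M)=0 \text{ for } 1\leq i\leq r\},\\
M^{\bot r}&:=\{X\mid \Ext^i_A(M,X)=0 \text{ for } 1\leq i\leq r\},
\end{align*}
and call $M$ \emph{$r$-rigid} when it lies in $M^{\bot r}$.

\begin{Def}[Chen and Koenig]
For $n\geq 1$ and $m\geq 0$, an $n$-rigid generator-cogenerator $M$ is
\emph{$(n,m)$-ortho-symmetric} provided that
$$\lp{n}M\cap M^{\bot m}=\lp{m}M\cap M^{\bot n}.$$
For $m=0$ this reads $\lp{n}M=M^{\bot n}$, and $M$ is then said to be
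\emph{$n$-ortho-symmetric}. Such a module is \emph{maximal} if $M\oplus X$ is
$n$-ortho-symmetric only for $X\in\add(M)$.
\end{Def}

\emph{Tilting modules - Question (1).}

The first result is \cite[Theorem A]{CK}, which is the case $n=1$, combined
with its stronger form \cite[Theorem 4.3]{CK}. Tilting and partial tilting
modules are understood to have projective dimension at most one.

\begin{thm}\label{thmA}
Let $M$ and $N$ be $n$-ortho-symmetric $A$-modules with $M$ maximal and
$N\in M^{\bot(n-1)}$. Put $T:=\Hom_A(M,N)$. Then:
\begin{enumerate}
\item $T$ is a partial tilting $\End_A(M)$-module with endomorphism ring
$\End_A(N)$, and $\#(N)\leq\#(M)$.
\item These conditions are equivalent: $\#(N)=\#(M)$; the module $T$ is
tilting; the algebras $\End_A(M)$ and $\End_A(N)$ are derived equivalent.
\item The conditions in $(2)$ hold whenever $N$ is maximal, too.
\end{enumerate}
\end{thm}

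\emph{Gorenstein endomorphism rings - Question (2).}

An algebra is \emph{at most $d$-Gorenstein} when its left and its right regular
module both have injective dimension at most $d$. The second result is
\cite[Theorem B]{CK}.

\begin{thm}\label{thmB}
Let $n\geq 1$ and $0\leq m\leq n$. Let $M$ be an $n$-rigid
generator-cogenerator over $A$ for which $\Lambda:=\End_A(M)$ is at most
$(n+m+2)$-Gorenstein. Then $M$ is $(n,m)$-ortho-symmetric, and
$$\Hom_A(M,-):\ \lp{n}M\cap M^{\bot n}\lra\Lambda\gp$$
is an equivalence of Frobenius categories, where $\Lambda\gp$ is the category
of Gorenstein projective $\Lambda$-modules.
\end{thm}

\emph{Comparison with earlier proofs and related results:}
In \cite{CK}, Theorem \ref{thmB} rests on two preparations. Relative syzygy and
cosyzygy functors are used to set up an auxiliary Frobenius category
\cite[3.2--3.6]{CK}, and the higher Auslander-Reiten translate
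$\tau^-_{n+1}(M)$ is used to compute the whole injective resolution of
$\Lambda$ \cite[3.9--3.11]{CK}. Neither is needed here. For
$X\in\lp{n}M\cap M^{\bot m}$, the groups
$\Ext^i_\Lambda(\Hom_A(M,X),\Lambda)$ with $i>n$ do not have to be computed:
they vanish because $\Hom_A(M,X)$ is an $(m+2)$-th syzygy.

The tool behind this observation, Lemma \ref{shift}, is classical; it belongs
to the theory of dominant dimension of M\"uller \cite{Mu} and of Auslander,
Platzeck and Todorov \cite[Section 3]{APT}. For $m=0$, the equivalence in
Theorem \ref{thmB} is also due, in contravariant form, to Iyama and Solberg
\cite[Theorem 4.7]{IS}, who work with relative homological algebra. The
argument closest to ours is Marczinzik's \cite[Lemma 2.1 and Theorem 2.2]{Ma},
again for $m=0$. It identifies both the Gorenstein projective modules and the
modules of dominant dimension at least $n+2$ with the $(n+2)$-th syzygies. For
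general $m$, we combine the syzygy argument in degrees above $n$ with a
comparison of extension groups in degrees up to $n$.

For Theorem \ref{thmA} we keep the outline of \cite[Section 4]{CK}, which has
precursors in \cite[Section 5.3]{I} and \cite{GLS}: one shows that adding to
$M$ the kernel $K$ of an approximation of $N$ preserves ortho-symmetry. In
\cite{CK}, this step requires higher Auslander-Reiten duality, an exactness
property of $\tau_{n+1}$, and a description of ortho-symmetry in terms of
$\tau_{n+1}$, whose proof there depends on Theorem \ref{thmB}
\cite[3.7, 3.8, 3.15, 3.18]{CK}. We replace all of these by one module $W$,
the cokernel of a composite of two approximations. Working with
$\lp{n}M=M^{\bot n}$ instead of $\tau_{n+1}$ is also the point of view of
Kvamme \cite[Section 8]{K} and Grevstad \cite[Section 4]{G}. We do not know of
an earlier use of $W$ for this purpose.

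\medskip
The \emph{article is organised} as follows. Section \ref{section2} recalls
three standard lemmas, with proofs. Theorem \ref{thmB} is proved in Section
\ref{section3} and Theorem \ref{thmA} in Section \ref{section4}. These two
sections are independent of each other, and no result of \cite{CK} is used.

\section{Preliminaries}\label{section2}

All algebras and modules are finite-dimensional over a field $k$, and modules
are left modules. Homomorphisms are composed from left to right, so that
$\Hom_A(M,X)$ is a left $\End_A(M)$-module.

Put $D:=\Hom_k(-,k)$. Since $\Ext^i_{A\opp}(DY,DX)\simeq\Ext^i_A(X,Y)$ for
$i\geq 0$, passing from $M$ to $DM$ interchanges left and right perpendicular
categories and replaces $\End_A(M)$ by its opposite. It preserves
generator-cogenerators, rigidity and (maximal) ortho-symmetry.

\subsection{Generator-cogenerators and approximations.}

Let $M$ be a generator-cogenerator. Here and in later sections we write
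$$\Lambda:=\End_A(M)\quad\text{and}\quad F:=\Hom_A(M,-).$$
A map $M'\to X$ with $M'\in\add(M)$ is a \emph{right $\add(M)$-approximation}
if every map $M\to X$ factors through it; \emph{left} approximations $X\to M'$
are dual. Bases of $\Hom_A(M,X)$ and $\Hom_A(X,M)$ provide such maps. As $M$ is
a generator-cogenerator, right approximations are surjective and left ones are
injective.

\begin{Lem}\label{yoneda}
The functor $F$ is fully faithful, identifies $\add(M)$ with the projective
$\Lambda$-modules, and takes injective modules to projective-injective modules.
\end{Lem}

\begin{proof}
The map $\Hom_A(X,Y)\to\Hom_\Lambda(FX,FY)$ is bijective for $X=M$, hence for
$X\in\add(M)$. Since $FM=\Lambda$ and idempotents split, the second assertion
follows. For any $X$, two right approximations give an exact sequence
$M_1\to M_0\to X\to 0$ that stays exact under $F$, so bijectivity for $X$
follows from left exactness of $\Hom$. Finally, $F(DA)\simeq D\Hom_A(A,M)$ is
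projective because $DA\in\add(M)$, and injective because $A\in\add(M)$.
\end{proof}

The next lemma is needed only for Theorem \ref{thmA}.

\begin{Lem}\label{approx}
Let $M$ be $n$-rigid. If $X\in\lp{(n-1)}M$, then the cokernel of a left
$\add(M)$-approximation of $X$ lies in $\lp{n}M$. If $X\in M^{\bot(n-1)}$, then
the kernel of a right $\add(M)$-approximation of $X$ lies in $M^{\bot n}$.
\end{Lem}

\begin{proof}
A left approximation $X\to M'$ gives, for $1\leq i\leq n$, an exact sequence
$$\Ext_A^{i-1}(M',M)\lra\Ext_A^{i-1}(X,M)\lra\Ext_A^i(M'/X,M)\lra 0.$$
The first map is onto: for $i=1$ by the approximation property, and for
$i\geq 2$ because its target is zero. The other assertion is dual.
\end{proof}

\subsection{Syzygies and Gorenstein projective modules.}

A $\Lambda$-module $G$ is a \emph{$d$-th syzygy} if there is an exact sequence
$0\to G\to P_{d-1}\to\cdots\to P_0\to L\to 0$ with all $P_j$ projective.
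Dimension shifting then gives
\begin{equation}\label{dimshift}
\Ext^i_\Lambda(G,-)\simeq\Ext^{i+d}_\Lambda(L,-)\quad\text{for } i\geq 1.
\end{equation}

Write $(-)^*$ for the $\Lambda$-dual of a left or right module. A module is
\emph{Gorenstein projective} if it is isomorphic to a module of cocycles in a
complex $P^\bullet$ of projective modules such that $P^\bullet$ and
$(P^\bullet)^*$ are both exact. With the short exact sequences of modules,
these modules form a Frobenius category $\Lambda\gp$ whose projective-injective
objects are the projective modules. Part (2) of the following lemma is
contained in \cite[Corollary 11.5.3]{EJ}.

\begin{Lem}\label{gp}
$(1)$ If $G\in\Lambda\gp$, then $G^*\in\Lambda\opp\gp$ and
$\Ext^i_\Lambda(G,\Lambda)=0$ for all $i\geq 1$.

$(2)$ If $\Lambda_\Lambda$ has finite injective dimension and
$\Ext^i_\Lambda(G,\Lambda)=0$ for all $i\geq 1$, then $G\in\Lambda\gp$.
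\end{Lem}

\begin{proof}
Part (1) is read off from the exact complex $(P^\bullet)^*$. For (2), take
projective resolutions $P_\bullet$ of $G$ and $Q_\bullet$ of $G^*$. By the
assumption on $G$, the spliced complex
$$C:\quad\cdots\lra Q_1\lra Q_0\lra P_0^*\lra P_1^*\lra\cdots$$
is exact. Each of its modules of cocycles $Z$ is a $d$-th syzygy for every $d$,
so $\Ext^1_{\Lambda\opp}(Z,\Lambda)=0$ by \eqref{dimshift}. Hence $C^*$ is
exact, as is $C^{**}\simeq C$. The cokernel $G$ of $P_1\to P_0$ is a module of
cocycles of $C^*$.
\end{proof}

\section{Perpendicular categories and Gorenstein endomorphism rings}
\label{section3}

\subsection{Introduction.}

Let $M$ be a generator-cogenerator. Applying $F$ to an injective resolution
produces a complex of modules that are both projective and injective. Lemma
\ref{shift} draws one conclusion from each of these two properties, and
Theorem \ref{thmB} follows by putting the two conclusions together.

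\subsection{Injective resolutions.}

\begin{Lem}\label{shift}
Let $r\geq 0$ and $Y\in M^{\bot r}$. Then:
\begin{enumerate}
\item $FY$ is an $(r+2)$-th syzygy.
\item $\Ext^i_\Lambda(FX,FY)\simeq\Ext^i_A(X,Y)$ for all $A$-modules $X$ and
$0\leq i\leq r$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $I^\bullet$ be an injective resolution of $Y$. Since $Y\in M^{\bot r}$, the
sequence
$$0\lra FY\lra FI^0\lra FI^1\lra\cdots\lra FI^{r+1}$$
is exact. By Lemma \ref{yoneda}, the $r+2$ modules $FI^j$ are projective, which
proves (1). They are also injective, so the sequence is the beginning of an
injective resolution of $FY$. Now (2) follows from
$\Hom_\Lambda(FX,FI^\bullet)\simeq\Hom_A(X,I^\bullet)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}.}

Put $\Z:=\lp{n}M\cap M^{\bot n}$. As $M$ is $n$-rigid, Lemma \ref{shift}(2)
with $Y=M$ gives, for every $A$-module $X$,
\begin{equation}\label{low}
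\Ext^i_\Lambda(FX,\Lambda)\simeq\Ext^i_A(X,M)\quad\text{for }1\leq i\leq n.
\end{equation}

\emph{Claim 1.} If $X\in\lp{n}M\cap M^{\bot m}$, then $FX\in\Lambda\gp$.

For $1\leq i\leq n$, the group $\Ext^i_\Lambda(FX,\Lambda)$ vanishes by
\eqref{low}. By Lemma \ref{shift}(1), $FX$ is an $(m+2)$-th syzygy of some
module $L$. So for $i>n$ we have
$$\Ext^i_\Lambda(FX,\Lambda)\simeq\Ext^{i+m+2}_\Lambda(L,\Lambda)=0,$$
because $\Lambda$ is at most $(n+m+2)$-Gorenstein. Lemma \ref{gp}(2) proves the
claim.

\smallskip
\emph{Claim 2.} If $FX\in\Lambda\gp$, then $X\in\Z$.

Lemma \ref{gp}(1) and \eqref{low} give $X\in\lp{n}M$. The $\Lambda\opp$-module
$$(FX)^*\simeq\Hom_A(X,M)\simeq\Hom_{A\opp}(DM,DX)$$
is Gorenstein projective as well. The same reasoning for $DM$ therefore gives
$DX\in\lp{n}(DM)$, that is, $X\in M^{\bot n}$.

\smallskip
Since $m\leq n$, the two claims yield
$$\lp{n}M\cap M^{\bot m}=\{X\mid FX\in\Lambda\gp\}=\Z.$$
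The module $DM$ also satisfies the hypotheses of the theorem, whence
$\lp{m}M\cap M^{\bot n}=\Z$. Thus $M$ is $(n,m)$-ortho-symmetric.

Moreover, $F$ restricts to a fully faithful functor $\Z\to\Lambda\gp$. Any
$G\in\Lambda\gp$ is the kernel of a map between projective modules. By Lemma
\ref{yoneda}, this map can be taken to be $Ff$ for a map $f$ in $\add(M)$. Then
$G\simeq F(\Ker f)$, and $\Ker f\in\Z$ by Claim 2. So $F:\Z\to\Lambda\gp$ is an
equivalence.

Finally, $\Z$ is closed under extensions and hence is an exact category. The
functor $F$ preserves short exact sequences in $\Z$, as
$\Z\subseteq M^{\bot 1}$. It reflects them, as $A\in\add(M)$ makes
$\Hom_A(A,-)$ a summand of a finite direct sum of copies of $F$. Hence $F$
identifies the two exact structures. Consequently $\Z$ is a Frobenius category
with projective-injective objects $\add(M)$, and $F$ is an equivalence of
Frobenius categories. \qed

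\section{Maximal ortho-symmetric modules and tilting}\label{section4}

\subsection{Introduction.}

In this section, $M$ and $N$ are $n$-ortho-symmetric and
$N\in M^{\bot(n-1)}$. Fix a right $\add(M)$-approximation of $N$ and the
resulting exact sequence
\begin{equation}\label{K}
0\lra K\lra M_0\lra N\lra 0.
\end{equation}
We show that $M\oplus K$ is $n$-ortho-symmetric, by translating orthogonality
to $K$ into orthogonality to $N$ on both sides at once. If $M$ is maximal, $F$
then turns \eqref{K} into a projective resolution, and Theorem \ref{thmA}
follows from classical tilting theory.

\subsection{Approximations preserve ortho-symmetry.}

\begin{Prop}\label{enlarge}
The module $M\oplus K$ is $n$-ortho-symmetric.
\end{Prop}

\begin{proof}
Put $\Z:=\lp{n}M=M^{\bot n}$. By Lemma \ref{approx}, $K\in\Z$. Throughout the
proof, $X\in\Z$ and $1\leq i\leq n$. Let $E^1(X)$ be the quotient of
$\Hom_A(X,N)$ by the maps factoring through $\add(M)$, and let
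$E^i(X):=\Ext_A^{i-1}(X,N)$ for $i\geq 2$. Since $X\in\lp{n}M$ and $M_0\to N$
is an approximation, applying $\Hom_A(X,-)$ to \eqref{K} gives
\begin{equation}\label{E}
\Ext_A^i(X,K)\simeq E^i(X).
\end{equation}
As $\Ext_A^i(N,N)=0$, the restriction
$\Ext_A^{i-1}(M_0,N)\to\Ext_A^{i-1}(K,N)$ is onto. For $i\geq 2$ its source is
zero, and for $i=1$ its image consists of maps factoring through $M_0$. Thus
$E^i(K)=0$, and $M\oplus K$ is an $n$-rigid generator-cogenerator.

Now choose a left $\add(M)$-approximation $X\to M'$ and then a left
$\add(N)$-approximation $M'\to N'$. Regard them as inclusions, and put
$$W:=N'/X.$$
Lemma \ref{approx} and the ortho-symmetry of $M$ and $N$ show that
$$M'/X\in M^{\bot n}\quad\text{and}\quad N'/M'\in N^{\bot n}.$$

\emph{Claim 1.} $\Ext_A^i(X,K)\simeq\Ext_A^i(W,N)$.

Since $N$ is $n$-rigid, there is an exact sequence
$$\Ext_A^{i-1}(N',N)\lra\Ext_A^{i-1}(X,N)\lra\Ext_A^i(W,N)\lra 0$$
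whose first term is zero for $i\geq 2$. For $i=1$, note that a map $X\to N$
extends to $N'$ if and only if it extends to $M'$, if and only if it factors
through $\add(M)$. So $\Ext_A^i(W,N)\simeq E^i(X)$ in both cases, and \eqref{E}
proves the claim.

\smallskip
\emph{Claim 2.} $\Ext_A^i(K,X)\simeq\Ext_A^i(N,W)$.

The maps $X\to M'\to N'$ and $M_0\to N$ induce a commutative diagram
$$\begin{CD}
\Ext_A^{i+1}(N,X) @>a>> \Ext_A^{i+1}(N,M') @>b>> \Ext_A^{i+1}(N,N')\\
@VcVV @VVdV @.\\
\Ext_A^{i+1}(M_0,X) @>e>> \Ext_A^{i+1}(M_0,M'). @.
\end{CD}$$
The maps $b$, $d$ and $e$ are injective, since their kernels are quotients of
the vanishing groups $\Ext_A^i(N,N'/M')$, $\Ext_A^i(K,M')$ and
$\Ext_A^i(M_0,M'/X)$, respectively. Hence $\Ker(c)=\Ker(a)=\Ker(ab)$. By the
long exact sequences, $\Ker(c)\simeq\Ext_A^i(K,X)$ because
$\Ext_A^i(M_0,X)=0$, and $\Ker(ab)\simeq\Ext_A^i(N,W)$ because
$\Ext_A^i(N,N')=0$. This proves the claim.

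\smallskip
For $X\in\Z$, the two claims and the ortho-symmetry of $N$ give
$$X\in\lp{n}K\iff W\in\lp{n}N\iff W\in N^{\bot n}\iff X\in K^{\bot n}.$$
Therefore
$\lp{n}(M\oplus K)=\Z\cap\lp{n}K=\Z\cap K^{\bot n}=(M\oplus K)^{\bot n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}.}

Recall that a $\Lambda$-module $T$ is \emph{partial tilting} if it has
projective dimension at most one and $\Ext^1_\Lambda(T,T)=0$. It is
\emph{tilting} if, in addition, there is an exact sequence
$0\to\Lambda\to T_0\to T_1\to 0$ with $T_0,T_1\in\add(T)$. As in \cite{CK}, we
use the following classical facts.
\begin{itemize}
\item[(a)] A partial tilting module $T$ satisfies $\#(T)\leq\#(\Lambda)$, with
equality exactly when $T$ is tilting \cite[Section 2]{B}.
\item[(b)] If $T$ is tilting, then $\Lambda$ and $\End_\Lambda(T)$ are derived
equivalent \cite[III.2.10]{H}.
\item[(c)] Derived equivalent algebras have isomorphic Grothendieck groups,
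hence equally many simple modules \cite[III.1]{H}.
\end{itemize}

Since $M$ is maximal, Proposition \ref{enlarge} forces $K\in\add(M)$. Thus
$$0\lra FK\lra FM_0\lra T\lra 0$$
is a projective resolution of $T=FN$. By Lemma \ref{yoneda},
$\End_\Lambda(T)\simeq\End_A(N)$, and $\Ext^1_\Lambda(T,T)$ is the cokernel of
$\Hom_A(M_0,N)\to\Hom_A(K,N)$. This cokernel embeds in $\Ext^1_A(N,N)=0$, so
$T$ is partial tilting. As $\#(T)=\#(N)$ and $\#(\Lambda)=\#(M)$, parts (1) and
(2) follow from (a), (b) and (c).

If $N$ is maximal too, then (1) applies to the pair $(DN,DM)$ in place of
$(M,N)$, because $\Ext^i_{A\opp}(DN,DM)\simeq\Ext^i_A(M,N)=0$ for
$1\leq i\leq n-1$. This gives $\#(M)\leq\#(N)$ and proves (3). \qed

\end{document}
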